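\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newenvironment{enua}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{exa}[Def]{Example}
\newtheorem{rmk}[Def]{Remark}
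\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}

\title{Deforming subgroups inside Hecke algebras: wreath products and Sylow theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all subgroups of the symmetric group whose group algebras deform to subalgebras of the Iwahori--Hecke algebra.
Over $K[[q-1]]$, for any commutative ring $K$, a subgroup deforms if and only if, for each prime $p$ not invertible in $K$, it contains every cycle of each of its elements of order $p$.
When $K$ is torsion-free, the deformation is unique up to conjugacy.
We apply this to the two problems which motivated the theory of quantum wreath products.
First, for $m\geq 2$ the group $\Sigma_m\wr\Sigma_d$ deforms exactly when $d!$ is invertible.
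We construct its Hecke algebra inside $\cH_q(\Sigma_{md})$, with a standard basis and a bar-invariant basis, and show that for $d\geq 3$ shifted copies of Hu's element generate too large an algebra.
Second, we prove Sylow theorems for Hecke algebras at roots of unity of prime order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subalgebras of Hecke Algebras}
Lai, Nakano and Xiang introduced quantum wreath products in \cite{LNX24}, constructed their wreath modules in \cite{LNX25}, and applied them to category $\mathcal O$ in type D in \cite{LNX26}.
Their starting point is that a group algebra has a subalgebra for every subgroup, while few subalgebras of a Hecke algebra are known apart from the parabolic ones.
Two problems are raised in \cite[\S1.1]{LNX24}.
\begin{enumerate}[(I)]
\item Deform the chain $\Sigma_m^d\subseteq\Sigma_m\wr\Sigma_d\subseteq\Sigma_{md}$ to a chain of subalgebras of $\cH_q(\Sigma_{md})$, whose middle term has a standard basis and a bar-invariant basis.
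\item Find a Sylow theory for Hecke algebras at roots of unity.
\end{enumerate}
For $d=2$, Problem (I) is answered by the Hu algebra \cite{Hu02,LNX24}.
For $d\geq3$, a generalized Hu algebra can be defined by generators and relations, and its representations are studied in \cite{LNX25,HL26}.
However, its embedding into $\cH_q(\Sigma_{md})$ is still a hypothesis in \cite[\S1.3]{LNX26}.

Both problems are cases of one question: which subgroups of $\Sigma_n$ deform inside $\cH_q(\Sigma_n)$?
This paper answers the question for all subgroups and all coefficient rings.

\subsection{The Cycle Criterion}
Let $K$ be a commutative ring and $\Gamma\leq\Sigma_n$.
A \emph{deformation} of $\Gamma$ over $K[[q-1]]$ is a subalgebra of $\cH_q(\Sigma_n)$ which is a direct summand as a $K[[q-1]]$-module and reduces to $K\Gamma$ at $q=1$.
For a prime $p$, call $\Gamma$ \emph{cycle-closed at $p$} if
\[
\gamma\in\Gamma \textup{ has order } p
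\quad\Longrightarrow\quad
\textup{every cycle of }\gamma\textup{ belongs to }\Gamma.
\]

\begin{mainthm}[Proposition \ref{prop:conj}, Theorems \ref{thm:suff} and \ref{thm:nec}]\label{thmA}
Let $\Gamma\leq\Sigma_n$, and let $K$ be a commutative ring.
\begin{enua}
\item The group $\Gamma$ deforms over $K[[q-1]]$ if and only if it is cycle-closed at every prime that is not invertible in $K$.
\item If $\Gamma$ is not cycle-closed at $p$, then it already fails to deform modulo $(p,(q-1)^p)$.
\item Suppose that $K$ is torsion-free. Then, any two deformations of $\Gamma$ are conjugate. Moreover, any deformation of a subgroup of $\Gamma$ can be conjugated into any deformation of $\Gamma$.
\end{enua}
\end{mainthm}

Some examples are listed in Table \ref{tab:ex}.
Over $\ZZ$, the only subgroups that deform are the direct products, with disjoint supports, of symmetric groups and of groups generated by one cycle of prime length (Corollary \ref{cor:Z}).
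Thus the scarcity of subalgebras noticed in \cite{LNX24} cannot be avoided.

\begin{table}[!htbp]
\[
\begin{array}{|l|l|}
\hline
\textup{Subgroup of }\Sigma_n&\textup{Primes which must be inverted}\\
\hline
\textup{Young subgroup}&\textup{none}\\
\textup{Alternating group},\ n\geq4&2\\
\textup{Group generated by an $n$-cycle}&\textup{all } p\mid n \textup{ with } p\neq n\\
\Sigma_m\wr\Sigma_d,\ n=md,\ m\geq2&\textup{all } p\leq d\\
\textup{Sylow $p$-subgroup}&p\textup{ if }n\geq p^2,\textup{ none if }n<p^2\\
\hline
\end{array}
\]
\caption{Examples of the cycle criterion.}\label{tab:ex}
\end{table}

The main step is part (b).
We lift an element $\gamma$ of order $p$ to the Hecke algebra, and apply the Brauer map to the leading term of the $p$th power of the lift.
Modulo $(q-1)^p$, the result does not depend on the lift.
It is a sum of nonzero contributions, one from each cycle of $\gamma$, and so it forces these cycles into $\Gamma$.

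\subsection{Applications}
\subsubsection{The Hecke Algebra of $\Sigma_m\wr\Sigma_d$}
Let $B=\cH_q(\Sigma_m)$, and view $B^{\otimes d}$ as a parabolic subalgebra of $\cH_q(\Sigma_{md})$.
Write $B\wr\Sigma_d$ for the skew group algebra $B^{\otimes d}\rtimes\Sigma_d$.

\begin{mainthm}[Theorems \ref{thm:formal}, \ref{thm:bases}, \ref{thm:nonlocal} and Corollary \ref{cor:emb}]\label{thmB}
Let $m,d\geq2$ and $q=v^2$.
\begin{enua}
\item The group $\Sigma_m\wr\Sigma_d$ deforms over $K[[q-1]]$ if and only if $d!\in K^\times$. In that case, it has a deformation which contains $B^{\otimes d}$ and is isomorphic to $B\wr\Sigma_d$.
\item Over $\ZZ[v^{\pm1}]$, there is a quantum wreath product $B^{\otimes d}\subseteq\cH_{m\wr d}\subseteq\cH_q(\Sigma_{md})$ with a standard basis and a bar-invariant basis indexed by $\Sigma_m\wr\Sigma_d$. At $v=1$, it spans $\QQ[\Sigma_m\wr\Sigma_d]$.
\item Over $\CC$, the embedding assumed in \cite{LNX26} exists if $q$ has order $p^k$ for a prime $p>d$. Under the separation condition of that paper, it also exists if $q$ has order greater than $md$.
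\item If $d\geq3$, then $B^{\otimes d}$ and the shifted copies of Hu's element generate an algebra of dimension greater than $|\Sigma_m\wr\Sigma_d|$ over $\QQ(v)$.
\end{enua}
\end{mainthm}
Parts (a) and (b) solve Problem (I).
Part (d) shows that the algebra generated by these shifted copies is not a quantum wreath product over $B$; compare the question in \cite[\S1.5]{LNX24}.

\subsubsection{Sylow Subalgebras}
Let $p$ be a prime and $w=\lfloor n/p\rfloor$. Let $E\leq\Sigma_n$ be generated by $w$ disjoint $p$-cycles.

\begin{mainthm}[Section \ref{sec:Sylow}]\label{thmC}
Consider deformations over $\ZZ_p[[q-1]]$.
\begin{enua}
\item A $p$-subgroup of $\Sigma_n$ deforms if and only if it is generated by disjoint $p$-cycles. In particular, a Sylow $p$-subgroup deforms if and only if $n<p^2$.
\item Let $\cS$ be a deformation of $E$. Then, every deformation of a $p$-subgroup is conjugate to a subalgebra of $\cS$.
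\item At a primitive $p$th root of unity $\zeta\in\CC$, the algebra $\cS$ specializes to
\[
\cS_\zeta\cong\CC[x_1,\dots,x_w]/(x_1^p,\dots,x_w^p).
\]
The algebra $\cH_\zeta(\Sigma_n)$ is free over $\cS_\zeta$, and all of its modules are relatively $\cS_\zeta$-projective.
\end{enua}
\end{mainthm}
This answers Problem (II) for roots of unity of prime order.
For composite order, a Sylow subalgebra with these properties does not exist in general (Remark \ref{rmk:composite}).

\subsubsection{Earlier Work and Scope}
The alternating group was deformed by Mitsuhashi \cite{Mi01}.
Rains and Vazirani \cite{RV13} deform permutation modules, as opposed to subalgebras.
The use of Hochschild cohomology for subalgebras is classical; see \cite{Ri67}.
In the existing local theory of Hecke algebras \cite{Du92,NX}, the role of $p$-subgroups is played by parabolic subalgebras.
Truncated polynomial algebras enter that theory through stable equivalences in \cite{BE11}, and wreath products appear as idempotent truncations of RoCK blocks in \cite{Ev17}.
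Theorem \ref{thmB}(d) is close in spirit to the non-flatness of braided symmetric powers found in \cite{BZ08}.

Theorem \ref{thmA} concerns power series in $q-1$.
Its obstructions therefore apply over $K[q^{\pm1}]$, but we do not claim that every formal deformation is defined over that ring.
Adjoining $v$ changes nothing at odd primes, and we do not treat the base $\mathbb F_2[[v-1]]$.
We also leave open the embedding in Theorem \ref{thmB}(c) at the remaining roots of unity.

\section{Basic Definitions and Motivating Examples}

\subsection{Deformations of Subgroups}\label{sec:def}
The Hecke algebra $\cH_q(\Sigma_n)$ has a basis $\{T_w\}_{w\in\Sigma_n}$, and its generators $T_i$ satisfy $(T_i-q)(T_i+1)=0$.
Set $\ep:=q-1$ and
\[
K_j:=K[\ep]/(\ep^j)\quad(j\geq1),\qquad K_\infty:=K[[\ep]].
\]
Write $\cH$ for the Hecke algebra over $K_j$, so that $\cH/\ep\cH=K\Sigma_n$.
We denote the image of $x\in\cH$ by $\bar x$, and call $x$ a \emph{lift} of $\bar x$.

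\begin{Def}
Let $1\leq j\leq\infty$. A \emph{deformation} of $\Gamma\leq\Sigma_n$ over $K_j$ is a subalgebra $\cA\subseteq\cH$ spanned by elements $a_g$ $(g\in\Gamma)$, where $a_g$ is a lift of $g$.
\end{Def}
The $a_g$ together with the $T_w$ for $w\notin\Gamma$ form a basis of $\cH$.
By Nakayama's lemma, this definition agrees with the one in the introduction.
The following facts will be used freely.
\begin{itemize}
\item One has $\cA\cap\ep^i\cH=\ep^i\cA$, and deformations are preserved by change of the ring $K$.
\item Lifts of coset representatives form a basis of $\cH$ as a left, or right, $\cA$-module.
\item The subalgebra $T_w\cA T_w^{-1}$ is a deformation of $w\Gamma w^{-1}$.
\item A compatible sequence of deformations over the $K_j$ defines one over $K_\infty$. Indeed, $\cA$ has a unique basis with $a_g\in T_g+\sum_{w\notin\Gamma}K_jT_w$.
\end{itemize}
Let $b\in\cH_q(\Sigma_{2m})$ be the basis element $T_w$ for the \emph{block transposition} $w:i\leftrightarrow i+m$. Recall that
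\begin{equation}\label{eq:block}
b\,(x\otimes y)=(y\otimes x)\,b\qquad(x,y\in\cH_q(\Sigma_m)).
\end{equation}
The shifted copies $b_1,\dots,b_{d-1}\in\cH_q(\Sigma_{md})$ of $b$ satisfy the braid relations.

\subsection{Obstruction Classes}
Consider the $K\Gamma$-bimodule $M_\Gamma:=K\Sigma_n/K\Gamma$.
Under conjugation by $\Gamma$, it is the permutation module on the set $\Sigma_n-\Gamma$.
For $\Delta\leq\Gamma$, we identify the Hochschild cohomology of $K\Delta$ with values in $M_\Gamma$ and the group cohomology $H^*(\Delta,M_\Gamma)$ for this action.

\begin{lem}\label{lem:obs}
Let $\cA$ be a deformation of $\Gamma$ over $K_j$, with $j<\infty$.
There is a class $o(\cA)\in H^2(\Gamma,M_\Gamma)$, compatible with change of $K$, such that the following hold.
\begin{enua}
\item The deformation $\cA$ extends to $K_{j+1}$ if and only if $o(\cA)=0$.
\item If $\cA$ contains a deformation $\cB$ of $\Delta\leq\Gamma$ which extends to $K_{j+1}$, then $o(\cA)$ restricts to zero in $H^2(\Delta,M_\Gamma)$.
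\end{enua}
\end{lem}
\begin{proof}
Lift a basis of $\cA$ to the Hecke algebra $\cH$ over $K_{j+1}$, and let $A$ be its span.
Products of elements of $A$ lie in $A+\ep^j\cH$, and $(A+\ep^j\cH)/A\cong M_\Gamma$ is killed by $\ep$.
Hence, multiplication induces a bilinear map $c:K\Gamma\times K\Gamma\to M_\Gamma$.
By associativity, $c$ is a Hochschild cocycle.

Every other choice of $A$ has the form $\{a+\ep^j\phi(\bar a)\mid a\in A\}$ for a linear map $\phi:K\Gamma\to K\Sigma_n$.
This replaces $c(x,y)$ by $c(x,y)+x\phi(y)-\phi(xy)+\phi(x)y$.
So the class $o(\cA)$ of $c$ is well defined, and it vanishes exactly when some $A$ is closed under multiplication.
Such an $A$ contains $1$, because it contains a unipotent element.
This proves (a).
For (b), choose $A$ to contain an extension of $\cB$. Then, $c$ vanishes on $K\Delta\times K\Delta$.
\end{proof}

\subsection{Three Building Blocks}
\begin{exa}\label{ex:blocks}
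Let $p$ be a prime. The following groups deform over $\ZZ_{(p)}[[\ep]]$.
\begin{enumerate}[(i)]
\item The full symmetric group $\Sigma_n$.
\item The alternating group, if $p$ is odd. One takes the fixed subalgebra of the involution $T_i\mapsto q-1-T_i$, as in \cite{Mi01}.
\item The subgroup $C_p\leq\Sigma_p$ generated by a $p$-cycle. Since $C_p$ is its own centralizer, it acts freely on $\Sigma_p-C_p$. Thus $H^2(C_p,M_{C_p})=0$, and Lemma \ref{lem:obs} applies at every order.
\end{enumerate}
Any direct product of such groups with disjoint supports also deforms, by taking a tensor product inside a parabolic subalgebra.
\end{exa}

These examples suffice, because of the following lemma. Its proof is given in Section \ref{app:group}.

\begin{lem}\label{lem:group}
Suppose that $\Gamma$ is cycle-closed at $p$. Then,
\begin{enua}
\item The subgroup generated by the $p$-cycles in $\Gamma$ has index prime to $p$.
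\item There is a subgroup $\Delta\leq\Gamma$ of index prime to $p$ which is a direct product, with disjoint supports, of groups from Example \ref{ex:blocks}.
\end{enua}
\end{lem}

\section{Existence and Uniqueness}

\subsection{Conjugacy of Deformations}
\begin{prop}\label{prop:conj}
Suppose that $K$ is torsion-free and $1\leq j\leq\infty$.
Let $\cB$ and $\cA$ be deformations over $K_j$ of $\Delta$ and $\Gamma$, respectively, where $\Delta\leq\Gamma$.
Then, $u\cB u^{-1}\subseteq\cA$ for some $u\in1+\ep\cH$.
If $\Delta=\Gamma$, then equality holds.
\end{prop}
\begin{proof}
Assume that $\cB\subseteq\cA+\ep^i\cH$ for some $i<j$. This is true for $i=1$.
Write $y\in\cB$ as $y=a+\ep^ix$ with $a\in\cA$.
The image $D(\bar y)$ of $\bar x$ in $M_\Gamma$ depends only on $\bar y$, and $D:K\Delta\to M_\Gamma$ is a derivation.

By Shapiro's lemma, $H^1(\Delta,M_\Gamma)$ is a direct sum of groups $\Hom(C_\Delta(g),K)$.
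These vanish, since $K$ is torsion-free.
Hence, there is $z\in\cH$ with $D(\bar y)=\bar z\bar y-\bar y\bar z$ in $M_\Gamma$ for all $y$.
Conjugation by $1-\ep^iz$ moves $\cB$ into $\cA+\ep^{i+1}\cH$.
The product of these successive units converges to the required $u$.
The last statement follows from Nakayama's lemma.
\end{proof}

\subsection{Sufficiency of the Criterion}
\begin{thm}\label{thm:suff}
Suppose that $\Gamma$ is cycle-closed at every prime which is not invertible in $K$. Then, $\Gamma$ deforms over $K[[\ep]]$.
\end{thm}
\begin{proof}
Let $N$ be the product of the primes $p\leq n$ which are invertible in $K$.
By change of rings, we may assume that $K=\ZZ[1/N]$.
The hypothesis persists, since it is vacuous for $p>n$.
It suffices to show that every deformation $\cA$ of $\Gamma$ over $K_j$ has $o(\cA)=0$.
This can be checked after localizing at each prime $p\nmid N$, so let $K=\ZZ_{(p)}$.

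Take $\Delta\leq\Gamma$ as in Lemma \ref{lem:group}(b).
By Example \ref{ex:blocks}, it has a deformation over $K_\infty$.
By Proposition \ref{prop:conj}, we can conjugate this deformation so that its reduction modulo $\ep^j$ lies in $\cA$.
Lemma \ref{lem:obs}(b) shows that $o(\cA)$ restricts to zero on $\Delta$.
Restriction is injective because $[\Gamma:\Delta]$ is invertible in $K$. Therefore, $o(\cA)=0$.
\end{proof}

\section{The Obstruction in Characteristic $p$}

\subsection{Leading Terms of $p$th Powers}
In this section, $k$ is a field of characteristic $p$, and $\cH$ is the Hecke algebra over $k_p=k[\ep]/(\ep^p)$.
Fix $\gamma\in\Sigma_n$ of order $p$, with centralizer $C(\gamma)$.
For $x\in k\Sigma_n$, set
\[
\Tr(x):=\sum_{a=0}^{p-1}\gamma^ax\gamma^{-a}.
\]
Let $\Br:k\Sigma_n\to kC(\gamma)$ be the Brauer map, which deletes the group elements outside $C(\gamma)$.
Under conjugation by $\gamma$, the module $k\Sigma_n$ is the direct sum of $kC(\gamma)$ and a free module.
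This gives the following facts.
\begin{enumerate}[(B1)]
\item One has $\Br\circ\Tr=0$. If $\gamma\in\Gamma$, and $y\in k\Gamma$ commutes with $\gamma$ and has $\Br(y)=0$, then $y\in\Tr(k\Gamma)$.
\item If $\Tr(x)=0$, then $x=c+y-\gamma y\gamma^{-1}$ for some $c\in kC(\gamma)$ and $y\in k\Sigma_n$.
\end{enumerate}

Let $t\in\cH$ be a lift of $\gamma$. For $x\in\cH$ and $i\geq1$, moving all copies of $t$ to the right gives
\begin{equation}\label{eq:power}
\big((1+\ep^ix)t\big)^p\equiv t^p+\ep^i\Tr(\bar x)\pmod{\ep^{i+1}}.
\end{equation}

\begin{Def}
The \emph{level} of $t$ is the largest $j\leq p$ such that $t^p\equiv1\pmod{\ep^j}$.
If $1\leq j<p$ and $t$ has level at least $j$, write $t^p=1+\ep^jy$ and set
\[
\beta_j(t):=\Br(\bar y)\in kC(\gamma).
\]
\end{Def}
Note that $\bar y$ is well defined, and that it commutes with $\gamma$ because $t$ commutes with $t^p$.
Conjugating $t$ by an element of $1+\ep\cH$ changes neither its level nor $\beta_j(t)$.

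\begin{lem}\label{lem:optimal}
Let $\cA$ be a deformation over $k_p$ of a group $\Gamma$ containing $\gamma$.
Let $t\in\cA$ be a lift of $\gamma$ whose level $j$ is maximal among lifts in $\cA$.
Then, $\beta_i(t)\in k\Gamma$ whenever it is defined. If $j<p$, then $\beta_j(t)\neq0$.
\end{lem}
\begin{proof}
Since $\cA\cap\ep^i\cH=\ep^i\cA$, one can write $t^p=1+\ep^iy$ with $y\in\cA$. This proves the first claim.
Suppose that $j<p$ and $\beta_j(t)=0$.
By (B1), $t^p\equiv1+\ep^j\Tr(\bar x)\pmod{\ep^{j+1}}$ for some $x\in\cA$.
By \eqref{eq:power}, the lift $(1-\ep^jx)t\in\cA$ has level greater than $j$, a contradiction.
\end{proof}

\subsection{Independence of the Lift}
The next lemma is the reason for working modulo $\ep^p$.

\begin{lem}\label{lem:indep}
Let $\tau$ be a lift of $\gamma$ such that every element of $C(\gamma)$ has a lift commuting with $\tau$.
Let $t$ be any lift of $\gamma$.
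If $j<p$, and both $t$ and $\tau$ have level at least $j$, then $\beta_j(t)=\beta_j(\tau)$.
\end{lem}
\begin{proof}
Let $Z$ be the centralizer of $\tau$ in $\cH$.
For $z=1+\ep z'$ with $z'\in Z$, one has $z^p=1+\ep^pz'^p=1$. Hence,
\begin{equation}\label{eq:zt}
(z\tau)^p=\tau^p\qquad(z\in1+\ep Z).
\end{equation}
We show by induction on $1\leq i\leq j$ that, after conjugating $t$ by an element of $1+\ep\cH$,
\begin{equation}\label{eq:normal}
t=(1+\ep^ix)z\tau\quad\textup{for some }x\in\cH,\ z\in1+\ep Z.
\end{equation}
For $i=1$, take $z=1$.
If \eqref{eq:normal} holds for $i$, then \eqref{eq:power} and \eqref{eq:zt} give
\begin{equation}\label{eq:compare}
t^p\equiv\tau^p+\ep^i\Tr(\bar x)\pmod{\ep^{i+1}}.
\end{equation}
Suppose that $i<j$.
Then, $t^p\equiv\tau^p\equiv1\pmod{\ep^{i+1}}$, and so $\Tr(\bar x)=0$.
By (B2) and the hypothesis on $\tau$, we can write $\bar x=\bar c+\bar y-\gamma\bar y\gamma^{-1}$ with $c\in Z$ and $y\in\cH$.
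The conjugate of $t$ by $1-\ep^iy$ is congruent to $(1+\ep^ic)z\tau$ modulo $\ep^{i+1}$.
Since $(1+\ep^ic)z\in1+\ep Z$, this proves \eqref{eq:normal} for $i+1$.

Finally, take $i=j$ in \eqref{eq:compare} and use $\Br\circ\Tr=0$.
\end{proof}

\subsection{The Case of One Cycle}
\begin{lem}\label{lem:cycle}
Let $n=p$, and let $g$ be a $p$-cycle.
There is a lift $\tau_1$ of $g$, of some level $j_1<p$, such that $\beta_{j_1}(\tau_1)\in k\langle g\rangle$ has a nonzero coefficient at some $g^a\neq1$.
\end{lem}
\begin{proof}
Let $\chi:\cH\to k_p$ be the character $T_w\mapsto q^{\ell(w)}$.
Any lift $t$ of $g$ has $\chi(t)\in1+\ep k_p$, and hence $\chi(t)^p=1$.

We first show that no lift satisfies $t^p=1$.
Otherwise, after dividing by $\chi(t)$, we may also assume $\chi(t)=1$.
The powers of $t$ span a deformation of $\langle g\rangle$, so $\cH$ is a free left module over the group algebra $k_p\langle t\rangle$.
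The element $x=\sum_wT_w$ satisfies $tx=\chi(t)x=x$.
Thus, $x=(1+t+\dots+t^{p-1})y$ for some $y\in\cH$, and $\chi(x)=p\,\chi(y)=0$.
On the other hand,
\[
\chi(x)=\prod_{i=1}^p(1+q+\dots+q^{i-1}).
\]
The factors with $i<p$ are units, and the last factor is $\ep^{p-1}\neq0$. This is a contradiction.

Now let $\tau_1$ be a lift of maximal level $j_1<p$, and write $\tau_1^p=1+\ep^{j_1}y$.
Lemma \ref{lem:optimal} with $\cA=\cH$ gives $\Br(\bar y)\neq0$.
Since $\chi(\tau_1^p)=1$, the sum of the coefficients of $\bar y$ is zero.
The Brauer map deletes orbits of size $p$ on which these coefficients are constant, so the same is true of $\Br(\bar y)$.
Therefore, $\Br(\bar y)$ is not a multiple of $1$.
\end{proof}

\subsection{Necessity of the Criterion}
\begin{thm}\label{thm:nec}
If $\Gamma$ deforms over $k[\ep]/(\ep^p)$, then $\Gamma$ is cycle-closed at $p$.
\end{thm}
\begin{proof}
Let $\cA$ be a deformation of $\Gamma$, and let $\gamma\in\Gamma$ have order $p$.
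After conjugation, we may assume that $\gamma=g_1\cdots g_r$, where $g_i$ is the copy of $g\in\Sigma_p$ in the $i$th factor of the Young subgroup $\Sigma_p^r\times\Sigma_{n-pr}$.
With $\tau_1$ as in Lemma \ref{lem:cycle}, set
\[
\tau:=\tau_1\otimes\dots\otimes\tau_1\otimes1\in\cH_q(\Sigma_p)^{\otimes r}\otimes\cH_q(\Sigma_{n-pr}).
\]
The group $C(\gamma)$ is generated by the $g_i$, the transpositions of adjacent blocks of size $p$, and $\Sigma_{n-pr}$.
All of these have lifts commuting with $\tau$; for the block transpositions, this is \eqref{eq:block}.
So Lemma \ref{lem:indep} applies to $\tau$.

The level of $\tau$ is at least $j_1$, and $\beta_{j_1}(\tau)$ is the sum of the $r$ copies of $\beta_{j_1}(\tau_1)$.
Hence, for each $i$, the element $g_i^a\neq1$ occurs in $\beta_{j_1}(\tau)$ with a nonzero coefficient.

Let $t\in\cA$ be a lift of $\gamma$ of maximal level $j$.
If $j<j_1$, then $\beta_j(t)=\beta_j(\tau)=0$, contrary to Lemma \ref{lem:optimal}.
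So $j\geq j_1$, and Lemmas \ref{lem:indep} and \ref{lem:optimal} give
\[
\beta_{j_1}(\tau)=\beta_{j_1}(t)\in k\Gamma.
\]
It follows that $g_i^a\in\Gamma$, and so $g_i\in\Gamma$, for every $i$.
\end{proof}

If $p$ is not invertible in $K$, then $K$ maps onto a field of characteristic $p$.
Theorem \ref{thmA} now follows from Proposition \ref{prop:conj} and Theorems \ref{thm:suff} and \ref{thm:nec}.

\begin{cor}\label{cor:Z}
A subgroup $\Gamma\leq\Sigma_n$ deforms over $\ZZ[[q-1]]$ if and only if it is a direct product, with disjoint supports, of full symmetric groups and of groups generated by one cycle of prime length.
\end{cor}
\begin{proof}
Such products are cycle-closed at all primes.
Conversely, suppose that $\Gamma$ is cycle-closed at all primes.
By Lemma \ref{lem:group}(a), it is generated by cycles of prime length.
By Lemma \ref{lem:prim} below, it is a direct product of primitive groups on its orbits. So we may assume that $\Gamma$ is primitive.

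If $|\Gamma|$ is even, then $\Gamma$ contains a transposition, and $\Gamma=\Sigma_n$ by \cite[Theorem 13.3]{Wi64}.
Suppose that $|\Gamma|$ is odd, so that $\Gamma$ is not doubly transitive.
A primitive group containing a $p$-cycle with $p<n$ is doubly transitive \cite[Theorem 13.1]{Wi64}.
Since $\Gamma$ contains a $p$-cycle for each prime $p$ dividing $|\Gamma|$, every such prime equals $n$.
Thus, $\Gamma$ is trivial or is generated by one cycle of prime length.
\end{proof}

\section{The Hecke Algebra of a Wreath Product}
Throughout this section, $m,d\geq2$, $n=md$, $G=\Sigma_m\wr\Sigma_d$ and $B=\cH_q(\Sigma_m)$.
For $w\in\Sigma_d$, let $\sigma_w$ be the corresponding permutation of the factors of $B^{\otimes d}$, and write $\sigma_i:=\sigma_{s_i}$.

Let $Z\in B\otimes B$ be central and flip-invariant.
The quantum wreath product $B\wr\cH(d)$ with parameters $(S,R,\sigma,\rho)=(0,Z,\textup{flip},0)$ is generated by $B^{\otimes d}$ and $H_1,\dots,H_{d-1}$, subject to the braid relations and
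\begin{equation}\label{eq:QWP}
H_i^2=Z_{i,i+1},\qquad H_ix=\sigma_i(x)H_i\quad(x\in B^{\otimes d}).
\end{equation}
Here, $Z_{i,j}$ denotes $Z$ placed in the factors $i$ and $j$.
This algebra is free over $B^{\otimes d}$ with basis $\{H_w\}_{w\in\Sigma_d}$ by \cite[Theorem 3.3.1]{LNX24}.
The generalized Hu algebra is the case in which $Z$ is the square of Hu's element.

\subsection{The Formal Deformation}
\begin{thm}\label{thm:formal}
The group $G$ deforms over $K[[\ep]]$ if and only if $d!\in K^\times$.
In that case, the inclusion of $B^{\otimes d}$ extends to an embedding $B\wr\Sigma_d\hookrightarrow\cH_q(\Sigma_n)$ whose image is a deformation of $G$.
\end{thm}
\begin{proof}
Let $p\leq d$ be a prime. A $p$-cycle in $\Sigma_d$ acts on the $md$ letters as a product of $m$ cycles.
Each of these moves exactly one letter in each of $p$ blocks, and so does not belong to $G$.
By Theorem \ref{thmA}, $G$ can deform only if $d!\in K^\times$.

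Conversely, suppose that $d!\in K^\times$. Let $C$ be the centralizer of $B^{\otimes d}$ in $\cH$.
Let $U$ be the group of all $u\in\cH$ such that, for some $w\in\Sigma_d$, the element $u$ lifts $w\in G$ and satisfies $uxu^{-1}=\sigma_w(x)$ for $x\in B^{\otimes d}$.
The elements $b_i$ from \eqref{eq:block} lie in $U$, so there is an exact sequence
\[
1\to1+\ep C\to U\to\Sigma_d\to1.
\]
The kernel is complete for the filtration by the normal subgroups $1+\ep^iC$.
The successive quotients are isomorphic to $C/\ep C$, on which multiplication by $d!$ is bijective.
Hence, $H^2(\Sigma_d,C/\ep C)=0$, and a section $w\mapsto t_w$ can be constructed order by order.
The elements $T_xt_w$ for $x\in\Sigma_m^d$ and $w\in\Sigma_d$ lift the elements of $G$, and they span a copy of $B\wr\Sigma_d$.
\end{proof}

\subsection{Standard and Bar-Invariant Bases}
Let $q=v^2$ and $\delta=v+v^{-1}$. Set
\[
P:=\prod_{i=1}^n\frac{v^i-v^{-i}}{v-v^{-1}}\in\ZZ[\delta].
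\]
Let $\{C'_x\}$ be the Kazhdan--Lusztig basis \cite{KL79}.
Its $\ZZ[\delta]$-span $\cH_n^+$ is the ring of bar-invariant elements in the Hecke algebra over $\ZZ[v^{\pm1}]$.
The specialization of $\cH_n^+$ at $\delta=2$ is $\ZZ\Sigma_n$.

\begin{thm}\label{thm:bases}
There are $f\in\ZZ[\delta]$, equal to a positive integer times a power of $P$, and bar-invariant elements $H_1,\dots,H_{d-1}\in\cH_q(\Sigma_n)$ with the following properties.
\begin{enua}
\item The elements $H_i$ satisfy the braid relations, and \eqref{eq:QWP} with $Z=f^2$. At $v=1$, each $H_i$ becomes a positive integer multiple of $s_i\in\Sigma_d\subseteq G$.
\item The $\ZZ[v^{\pm1}]$-algebra $\cH_{m\wr d}$ generated by $B^{\otimes d}$ and the $H_i$ has the standard basis $\{T_xH_w\}$ and the bar-invariant basis $\{C'_xH_w\}$, where $x\in\Sigma_m^d$ and $w\in\Sigma_d$.
\item At every $v\in\CC^\times$ with $P\neq0$, the algebra $\cH_{m\wr d}$ specializes to a copy of $B\wr\Sigma_d$ in $\cH_q(\Sigma_n)$.
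\end{enua}
\end{thm}
\begin{proof}
Work over the principal ideal domain $D=\QQ[\delta,P^{-1}]$.
For $r\leq n$, let $V_\nu$ $(\nu\vdash r)$ be the left cell modules of $D\cH_r^+$.
They are free over $D$, and their specializations $\bar V_\nu$ at $\delta=2$ are the irreducible $\QQ\Sigma_r$-modules \cite[Theorem 1.4]{KL79}.
At every maximal ideal of $D$, the Hecke algebra is semisimple.
By Tits' deformation theorem \cite[\S7.4]{GP00}, the $V_\nu$ specialize there to its distinct absolutely simple modules.
Therefore,
\begin{equation}\label{eq:Wed}
D\cH_r^+\cong\prod\nolimits_\nu\End_D(V_\nu),\qquad
D\Sigma_r\cong\prod\nolimits_\nu\End_D(D\otimes_\QQ\bar V_\nu).
\end{equation}

Take $r=m$. A choice of bases identifies $V_\nu$ with $D\otimes\bar V_\nu$.
This gives an isomorphism $\varphi:D\Sigma_m\to D\cH_m^+$ which is the identity at $\delta=2$.

Now take $r=n$, and let $D\Sigma_m^d$ act on $V_\nu$ through $\varphi^{\otimes d}$.
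The multiplicity spaces of the irreducible $\QQ\Sigma_m^d$-modules in $V_\nu$ are free over $D$.
Choosing bases of these spaces gives a $D\Sigma_m^d$-isomorphism $V_\nu\cong D\otimes\bar V_\nu$ which is the identity at $\delta=2$.
By \eqref{eq:Wed}, we obtain an isomorphism
\[
\Phi:D\Sigma_n\to D\cH_n^+
\]
which extends $\varphi^{\otimes d}$ and is the identity at $\delta=2$.
For $w\in\Sigma_d\subseteq G$, conjugation by $\Phi(w)$ induces $\sigma_w$ on $(D\cH_m^+)^{\otimes d}$.

Choose $f$ so that $H_i:=f\,\Phi(s_i)$ lies in $\cH_n^+$ for all $i$.
Then, $H_w=f^{\ell(w)}\Phi(w)$, and (a) holds.
The relations show that both sets in (b) span $\cH_{m\wr d}$, and specialization at $v=1$ shows that they are linearly independent.
For (c), specialize $\Phi$ along $D\to\CC$, where $f$ does not vanish.
\end{proof}

\begin{rmk}
As with Hu's element, which becomes $2^m$ times the block transposition, the $H_i$ specialize to group elements only up to a scalar.
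By Theorem \ref{thm:formal}, this cannot be avoided over $\ZZ[q^{\pm1}]$.

The wreath modules $S^\lambda\wr S^\mu_\chi$ of \cite{LNX25} for $\cH_{m\wr d}$ can now be induced to $\cH_q(\Sigma_n)$.
When $P\neq0$, the isomorphism $\Phi$ identifies this with induction from $G$ to $\Sigma_n$.
So the multiplicities of Specht modules in the induced modules are the plethysm coefficients.
\end{rmk}

\subsection{Embedding the Generalized Hu Algebras}
Over $\CC$, the separation condition of \cite{LNX26} is that $q^i\neq-1$ for $1\leq i\leq2m-1$.
Under this condition, the square of Hu's element is a unit \cite{Hu02}.

\begin{cor}\label{cor:emb}
Let $q\in\CC^\times$, and let $Z\in B\otimes B$ be a flip-invariant central unit.
Suppose that the order of $q$ is either $p^k$ for a prime $p>d$, or greater than $md$ (possibly infinite).
Then, the inclusion of $B^{\otimes d}$ extends to an embedding $B\wr\cH(d)\hookrightarrow\cH_q(\Sigma_{md})$, and $\cH_q(\Sigma_{md})$ is free over the image.
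\end{cor}
\begin{proof}
The unit $Z$ has a square root $Y$ which is a polynomial in $Z$, and so is central and flip-invariant.
In $B\wr\Sigma_d$, the elements $Y_{i,i+1}s_i$ satisfy \eqref{eq:QWP}.
They also satisfy the braid relations: for $i=1$, both sides of the cubic relation equal $Y_{1,2}Y_{1,3}Y_{2,3}\,s_1s_2s_1$.
Comparing bases gives $B\wr\cH(d)\cong B\wr\Sigma_d$.

If $q$ has order $p^k$ with $p>d$, apply Theorem \ref{thm:formal} with $K=\ZZ_p$.
For a primitive $p^k$th root of unity $\zeta$, the element $\zeta-1$ is topologically nilpotent in $\ZZ_p[\zeta]$.
So we can specialize $\ep\mapsto\zeta-1$, and then embed $\ZZ_p[\zeta]$ into $\CC$ with $\zeta\mapsto q$.
If $q$ has order greater than $md$, then $P\neq0$, and we specialize $\Phi$.
Freeness holds before specialization in both cases.
\end{proof}

In the first case $p$ is odd, so the separation condition is automatic. This proves Theorem \ref{thmB}(c).
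Note that $m$ is arbitrary in that case, so $B$ need not be semisimple.

\subsection{Failure of Local Generators}
The element $H_i$ in Theorem \ref{thm:bases} need not lie in the Hecke algebra of the blocks $i$ and $i+1$.
The next result shows that shifted copies of a single element can never be used. It is proved in Section \ref{app:nonlocal}.

\begin{thm}\label{thm:nonlocal}
Let $d\geq3$. Suppose that $h\in\cH_q(\Sigma_{2m})$ is defined over $\QQ[v]_{(v-1)}$, satisfies \eqref{eq:block} in place of $b$, and specializes at $v=1$ to a nonzero multiple of the block transposition.
Then, the $\QQ(v)$-algebra generated by $B^{\otimes d}$ and the shifted copies $h_1,\dots,h_{d-1}$ of $h$ has dimension greater than $|G|$.
\end{thm}
Hu's element satisfies these hypotheses by \cite[\S1.2]{LNX24}.

\section{Sylow Subalgebras}\label{sec:Sylow}

\subsection{Relative Projectivity}
\begin{lem}\label{lem:relproj}
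Let $\cA$ be a deformation of $\Gamma$ over $K[[\ep]]$.
If $[\Sigma_n:\Gamma]\in K^\times$, then the multiplication map $\cH\otimes_\cA\cH\to\cH$ splits as a map of $\cH$-bimodules.
\end{lem}
\begin{proof}
The standard symmetrizing form of $\cH$ is nondegenerate on $\cA$, since this is true modulo $\ep$.
Hence, the orthogonal projection $\pi:\cH\to\cA$ is a map of $\cA$-bimodules.
Let $x_i$ be lifts of representatives of $\Sigma_n/\Gamma$.
The matrix $(\pi(x_i^{-1}x_j))$ is the identity modulo $\ep$.
So there is a left $\cA$-basis $\{y_i\}$ of $\cH$ with $\pi(y_ix_j)=\delta_{ij}$ and $\bar y_i=\bar x_i^{-1}$.

The map $x\otimes y\mapsto(z\mapsto x\,\pi(yz))$ is a bimodule isomorphism from $\cH\otimes_\cA\cH$ onto the right $\cA$-linear endomorphisms of $\cH$.
It sends $\sum_ix_i\otimes y_i$ to the identity, so this tensor commutes with $\cH$.
Its product $\sum_ix_iy_i$ is central and is congruent to $[\Sigma_n:\Gamma]$ modulo $\ep$.
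It is therefore a unit, which gives the splitting.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
We recall two known results for a primitive $e$th root of unity $\zeta\in\CC$, with $e\geq2$.
\begin{enumerate}[(H1)]
\item The hook Specht modules of $\cH_\zeta(\Sigma_e)$ form one block, whose Brauer tree is a line. The projective indecomposable modules in this block have dimensions $\binom ei$ for $1\leq i<e$. All other Specht modules are simple and projective (see \cite{Ma99}).
\item Let $\mu=(e^w,1^{n-ew})$ with $w=\lfloor n/e\rfloor$. The relative trace of $1$ from $\cH_\zeta(\Sigma_\mu)$ to $\cH_\zeta(\Sigma_n)$ is invertible (\cite[Theorem 2.7]{Du92}; see also \cite[\S3.2]{NX}). Hence, every $\cH_\zeta(\Sigma_n)$-module is relatively $\cH_\zeta(\Sigma_\mu)$-projective.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmC}]
A group generated by disjoint $p$-cycles is cycle-closed at $p$.
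Conversely, let $Q$ be a $p$-group which is cycle-closed at $p$.
By Lemmas \ref{lem:group}(a) and \ref{lem:prim}, it is a direct product of primitive $p$-groups on its nontrivial orbits.
A primitive $p$-group is generated by one $p$-cycle.
Thus, the first claim of (a) follows from Theorem \ref{thmA}.
The second claim holds because $E$ is a Sylow subgroup exactly when $n<p^2$.

By (a), every $p$-subgroup which deforms is conjugate to a subgroup of $E$.
Part (b) now follows from Proposition \ref{prop:conj}.

For (c), we specialize along $\ZZ_p[[\ep]]\to\ZZ_p[\zeta]\hookrightarrow\CC$.
By Proposition \ref{prop:conj}, we may assume that $\cS=(\cS')^{\otimes w}\subseteq\cH_q(\Sigma_p)^{\otimes w}$, where $\cS'$ is a deformation of $C_p\leq\Sigma_p$.
Freeness was noted in Section \ref{sec:def}.
Relative projectivity follows from (H2) and Lemma \ref{lem:relproj}, since $[\Sigma_p:C_p]$ is a unit in $\ZZ_p$.

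It remains to identify $\cS'_\zeta$.
It has dimension $p$ and is generated by one element, namely a lift of a generator of $C_p$.
By (H1) and the hook length formula, every projective $\cH_\zeta(\Sigma_p)$-module has dimension divisible by $p$.
If $\eta\in\cS'_\zeta$ is an idempotent, then freeness gives
\[
\dim\cH_\zeta(\Sigma_p)\eta=(p-1)!\,\dim\cS'_\zeta\eta.
\]
So $p$ divides $\dim\cS'_\zeta\eta$, and $\eta\in\{0,1\}$.
Therefore, $\cS'_\zeta$ is local, and $\cS'_\zeta\cong\CC[x]/(x^p)$.
\end{proof}

\begin{rmk}\label{rmk:composite}
Suppose that $\cH_\zeta(\Sigma_e)$ is free over a local subalgebra $\cS$.
Its projective modules are then free over $\cS$, so $\dim\cS$ divides $\binom ei$ for all $1\leq i<e$ by (H1).
If $e$ is composite, this rules out $\dim\cS=e$.
If $e$ is not a prime power, it forces $\cS=\CC$.
\end{rmk}

\section{Technical Proofs}

\subsection{Proof of Lemma \ref{lem:group}}\label{app:group}
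\begin{lem}\label{lem:prim}
A permutation group generated by cycles of prime length is the direct product of the groups which it induces on its orbits. These groups are primitive, and are generated by the given cycles.
\end{lem}
\begin{proof}
The support of each generator lies in a single orbit, which gives the direct product.
Consider a system of blocks of size at least two in one orbit.
A $p$-cycle which moves a block must move $p$ blocks, and hence at least $2p$ points. This is impossible.
So every generator preserves every block, and there is only one block.
\end{proof}

Let $\Gamma$ be cycle-closed at $p$, and let $\Gamma_0\trianglelefteq\Gamma$ be generated by the $p$-cycles in $\Gamma$.
Write $\Gamma_0=\prod_{i\geq1}\Gamma_i$, where $\Gamma_i$ is primitive on the nontrivial orbit $\Omega_i$.
If $p=2$, then $\Gamma_i=\Sym(\Omega_i)$.
Suppose that $p$ is odd.
By Jordan's theorem \cite[Theorem 13.9]{Wi64}, a primitive group of degree at least $p+3$ which contains a $p$-cycle contains the alternating group.
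Thus, either $\Gamma_i=\Alt(\Omega_i)$ or $|\Omega_i|\leq p+2<2p$.

In every case, $\Gamma_i$ contains a subgroup $\Delta_i$ from Example \ref{ex:blocks} whose index in $\Sym(\Omega_i)$ is prime to $p$.
In particular,
\begin{equation}\label{eq:norm}
\textup{every $p$-element of $\Sym(\Omega_i)$ which normalizes $\Gamma_i$ lies in $\Gamma_i$.}
\end{equation}
Part (b) of the lemma follows from part (a), with $\Delta=\prod_i\Delta_i$.

To prove (a), suppose that $p$ divides $[\Gamma:\Gamma_0]$.
Choose a $p$-element $\gamma\in\Gamma-\Gamma_0$ with $\gamma^p\in\Gamma_0$.
It permutes the sets $\Omega_i$ in orbits of size $1$ or $p$. We modify $\gamma$ within its coset $\gamma\Gamma_0$, as follows.
\begin{itemize}
\item If $\gamma$ preserves $\Omega_i$, then its restriction $x$ to $\Omega_i$ lies in $\Gamma_i$ by \eqref{eq:norm}. Replace $\gamma$ by $\gamma x^{-1}$, which is trivial on $\Omega_i$.
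\item For an orbit of size $p$, choose one member $\Omega_i$, and let $x\in\Gamma_i$ be the restriction of $\gamma^p$ to $\Omega_i$. Replace $\gamma$ by $\gamma x^{-1}$, whose $p$th power is trivial on all $p$ members of the orbit.
\end{itemize}
On the fixed points of $\Gamma_0$, the element $\gamma^p$ is already trivial.
We obtain an element of order $p$ in $\Gamma-\Gamma_0$.
Since $\Gamma$ is cycle-closed at $p$, this element is a product of $p$-cycles from $\Gamma$, and so lies in $\Gamma_0$.
This contradiction proves (a). \qed

\subsection{Proof of Theorem \ref{thm:nonlocal}}\label{app:nonlocal}
Let $F=\QQ(v)$. For $2\leq r\leq d$, let $\cA_r\subseteq\cH_q(\Sigma_{rm})$ be the $F$-algebra generated by $B^{\otimes r}$ and $h_1,\dots,h_{r-1}$.
Suppose that $\dim\cA_d\leq|G|$.

\smallskip
\noindent\emph{Step 1: Dimensions.}
For an $F$-subspace of the Hecke algebra, specialize its elements that are regular at $v=1$.
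This gives a subspace of the rational group algebra of the same dimension.
The specialization of $\cA_d$ contains $\QQ G$, and hence equals $\QQ G$.
The specialization of $\cA_r$ therefore lies in $\QQ G\cap\QQ\Sigma_{rm}=\QQ[\Sigma_m\wr\Sigma_r]$, and so equals this algebra.

Let $e_r\in B^{\otimes r}$ be the idempotent of the trivial character.
It is regular at $v=1$ and central in $\cA_r$.
Consequently,
\begin{equation}\label{eq:dims}
\dim\cA_2e_2=2,\qquad\dim\cA_3e_3=6.
\end{equation}

\noindent\emph{Step 2: The eigenvalues of $h$.}
By Young's rule, $e_2\cH_q(\Sigma_{2m})e_2$ has a basis of orthogonal idempotents $\eta_0,\dots,\eta_m$, where $\eta_j$ corresponds to the partition $(2m-j,j)$.
At $v=1$, the block transposition acts on $\eta_j$ by $(-1)^j$.
By \eqref{eq:dims}, $he_2$ has at most two eigenvalues, so its eigenvalue on $\eta_j$ is determined by the parity of $j$.
These two eigenvalues are distinct. Hence, $\pi:=\sum_{j\textup{ odd}}\eta_j$ lies in $\cA_2$, and its shifted copies $\pi_1,\pi_2$ lie in $\cA_3$.

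We also need the eigenvalues of the element $b$ in \eqref{eq:block}.
Its square is the full twist on $2m$ strands divided by the two full twists on $m$ strands.
On the Specht module $S^\lambda$, the full twist acts by a fixed power of $q$ times $q^{c(\lambda)}$, where $c(\lambda)$ is the sum of the contents of $\lambda$.
Since $c(2m-j+1,j-1)-c(2m-j,j)=2(m-j+1)$, the eigenvalues $x_j$ of $b$ on $\eta_j$ satisfy
\begin{equation}\label{eq:ratio}
x_{j-1}/x_j=-v^{2(m-j+1)}.
\end{equation}

\noindent\emph{Step 3: Two modules of dimension two.}
Consider the $\cA_3e_3$-modules $U_\nu:=e_3S^\nu$ for
\[
\nu=(3m-1,1)\quad\textup{and}\quad\nu=(m+1,m,m-1).
\]
At $v=1$, Schur--Weyl duality identifies $U_\nu$ with the $(m,m,m)$-weight space of the irreducible $\mathrm{GL}_3$-module of highest weight $\nu$.
In both cases, this is the two-dimensional irreducible representation of $\Sigma_3$.
By the Pieri rule, the idempotents which act nontrivially on $U_\nu$, in either position, are $\eta_{j-1}$ and $\eta_j$.
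Here, $j=1$ in the first case and $j=m$ in the second.

Thus, $\pi_1$ and $\pi_2$ act on $U_\nu$ as distinct idempotents of rank one.
Moreover, $b_i$ acts as $y+(x-y)\pi_i$, where $\{x,y\}=\{x_{j-1},x_j\}$.
Set $\theta:=\tr(\pi_1\pi_2)$, so that $\pi_1\pi_2\pi_1=\theta\pi_1$ and $\pi_2\pi_1\pi_2=\theta\pi_2$ on $U_\nu$. Then,
\[
0=b_1b_2b_1-b_2b_1b_2=(x-y)\big(xy+(x-y)^2\theta\big)(\pi_1-\pi_2).
\]
By \eqref{eq:ratio}, we obtain $\theta=(v^m+v^{-m})^{-2}$ in the first case, and $\theta=(v+v^{-1})^{-2}$ in the second.

Since $\theta\notin\{0,1\}$, both modules are absolutely simple.
Since $m\geq2$, the two values of $\theta$ differ, and the modules are not isomorphic.
It follows that $\dim\cA_3e_3\geq8$, which contradicts \eqref{eq:dims}. \qed

\end{document}
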